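\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Probe}{\mathrm{Probe}}

\title{Learning Graphs Deterministically via Edge Detecting Queries: \\ The Trade-Off Between Tests and Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many edge detecting queries a deterministic algorithm needs in order to learn an arbitrary graph with $n$ nodes and at most $k$ edges, when the queries are asked in $s$ stages. Randomized algorithms attain the optimal $O(k\log n)$ tests in three stages, but for deterministic algorithms with any constant $s\ge3$, the known bounds were $\Omega(k\log n)$ and $O(k^2\log n)$. We close this gap. For $k=\Theta(n^{2\theta})$ with $\theta\in(0,1)$, the optimal number of tests is $\Theta(k^{1+1/(2s-3)}\log n)$ if $\theta<\frac{2s-3}{4s-4}$, and $\Theta(k(n^2/k)^{1/(2s-1)})$ otherwise. In particular, no constant number of stages permits $O(k\log n)$ tests; we show that $(\min\{\theta,1-\theta\}+o(1))\frac{\log n}{\log\log n}$ stages are necessary and sufficient. For matchings and other bounded-degree graphs, we show that two stages are enough.
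\end{abstract}

\section{Introduction}

An \emph{edge detecting query}, or test, selects a set of nodes in an unknown graph and reports whether the set contains an edge. Such tests model pooled laboratory experiments in which a signal is produced by a pair of substances, as in screening for chemical reactions or closing gaps in genome sequencing \cite{Gre98,Alo04}. Many experiments can be run side by side, but waiting for their results is slow. One therefore wants both few tests and few \emph{stages}, where the tests in a stage may depend only on the outcomes of earlier stages.

If randomness is allowed, these goals are compatible. Li, Fresacher, and Scarlett \cite{Li19} showed that an Erd\H{o}s-R\'enyi graph with $n$ nodes and about $k$ edges can be learned from $O(k\log n)$ tests in one stage, and Abasi and Bshouty \cite{Aba19} attained the same number for arbitrary graphs with a three-stage Monte Carlo algorithm. In standard group testing, randomness can be dispensed with altogether, since two deterministic stages suffice for an order-optimal number of tests \cite{DeB05}.

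It has remained open whether any constant number of deterministic stages similarly suffices for graph learning. We show that the answer is no, and we determine the optimal trade-off. Our starting point is the observation of \cite{Li19} that random tests of density about $1/\sqrt k$ treat the pairs of nodes almost as independent items, provided that the degrees are below $\sqrt k$. We use it to construct a single design that nearly learns \emph{every} graph, apart from the edges at a few exceptional nodes. The entire cost of determinism turns out to lie in those nodes.

\subsection{Related Work}\label{sec:related}

With no limit on the number of stages, deterministic algorithms using $O(k\log n)$ tests are known \cite{Joh02,Ang08}. Angluin and Chen \cite{Ang08} also gave a constant-stage Las Vegas algorithm with this expected number of tests. The one-stage results of \cite{Li19} have since been extended to random hypergraphs \cite{Aus25} and to faster decoders \cite{Ta26}.

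The closest work to ours is \cite{Aba19}, which studies the problem stage by stage. When $n$ is large compared to $k$, deterministic algorithms need $k^3\log n$ tests in one stage and $k^2\log n$ tests in two stages, in each case up to a $\log k$ factor. For constant $s\ge3$, we are not aware of any earlier improvement on the upper bound $O(k^2\log n)$ in this regime, nor of any lower bound beyond counting. When no bound $k$ is given to the algorithm, \cite{Aba19} rules out efficient deterministic learning in a constant number of stages. Our converse holds even though $k$ is given.

For matchings, Alon \emph{et al.}~\cite{Alo04} showed that one deterministic stage requires $\Omega(n^2)$ tests. They used projective planes to attain $n^{5/4}\,\mathrm{polylog}(n)$ tests in two stages and $n^{1+O(1/s)}\,\mathrm{polylog}(n)$ tests in $s$ stages, leaving open whether these exponents can be improved. Trade-offs for finding just one edge are studied in \cite{Kup22}.

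Finally, Damaschke and Sheikh Muhammad \cite{Dam10} showed that deterministic group testing with an \emph{unknown} number $d$ of defectives needs $\Omega(\log d/\log\log d)$ stages to attain $O(d\log n)$ tests. The obstacle in our converse is of a similar nature: The graph can contain many separate group testing problems, and only their total number of defectives is known.

\subsection{Contributions}

Writing $k=\Theta(n^{2\theta})$ with $\theta\in(0,1)$, we prove the following for deterministic algorithms:
\begin{itemize}
\item We determine the optimal number of tests up to a constant factor, for every fixed $s\ge3$ and every $\theta$ (Theorems \ref{thm:conv}--\ref{thm:dense}). For $s=2$, we do the same when $\theta\ge\frac14$, and leave a gap of $(\log k)^{2/3}$ otherwise.
\item We determine the number of stages needed for $O(k\log n)$ tests, including the leading constant (Theorem \ref{thm:stages}).
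\item We show that $O(k\log n)$ tests suffice in two stages if the maximum degree is constant, and in three stages if it is $O(\sqrt k)$ (Appendix \ref{app:degree}). For matchings, this replaces the two-stage bound of \cite{Alo04} by the optimal $O(n\log n)$.
\end{itemize}
The first of these results is summarized in Table \ref{tab:summary}.

\begin{table}[h]
\centering
\caption{Order of the optimal number of tests for deterministic $s$-stage algorithms.}\label{tab:summary}
\begin{tabular}{cccc}
\toprule
Stages & $\theta_s$ & $\theta<\theta_s$ & $\theta\ge\theta_s$\\
\midrule
$2$ & $1/4$ & $k^2\log n$, up to $(\log k)^{2/3}$ & $k^{2/3}n^{2/3}$\\
$3$ & $3/8$ & $k^{4/3}\log n$ & $k^{4/5}n^{2/5}$\\
$4$ & $5/12$ & $k^{6/5}\log n$ & $k^{6/7}n^{2/7}$\\
$s\ge3$ & $\frac{2s-3}{4s-4}$ & $k^{1+1/(2s-3)}\log n$ & $k(n^2/k)^{1/(2s-1)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Setup}\label{sec:setup}

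The unknown graph $G=(V,E)$ has $n\ge2$ nodes and at most $k$ edges, where $1\le k\le\binom n2$ is known. A test $Q\subseteq V$ \emph{covers} a pair of nodes if it contains both. The test is positive if it covers an edge, and negative otherwise. An $s$-stage algorithm performs $s$ batches of tests, each chosen deterministically from the outcomes of the earlier batches, and must then output $G$. We let $t_s^*=t_s^*(n,k)$ be the minimum, over such algorithms, of the worst-case total number of tests. Different graphs must give different outcome sequences, so
\begin{equation}
t_s^*\ge\log_2\sum_{i=0}^k\binom{\binom n2}{i}\ge\max\{k,\log_2n\}.\label{eq:count}
\end{equation}
Logarithms without a subscript are natural.

\subsection{Sparsity Level}

For $s\ge2$, our bounds are expressed in terms of
\begin{equation}
\Lambda_s=\min\Big\{k^{\frac1{2s-3}},\ (n^2/k)^{\frac1{2s-1}}\Big\},\qquad\theta_s=\frac{2s-3}{4s-4}.\label{eq:Lambda}
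\end{equation}
Some of them hold for all $n$ and $k$. The others concern the regime of \cite{Li19}, in which $k=\Theta(n^{2\theta})$ for fixed $\theta\in(0,1)$ and $n\to\infty$. In this regime, the middle expression in \eqref{eq:count} is $\Theta(k\log n)$. The order of $\Lambda_s$ is given by its first term when $\theta\le\theta_s$, and by its second term when $\theta\ge\theta_s$.

\subsection{Possible Edges and Disjunct Designs}\label{sec:pe}

Given some tests and their outcomes, the set $\PE$ of \emph{possible edges} consists of the pairs covered by no negative test. This is the output of the COMP decoder in \cite{Li19}, and it always contains $E$. Adding pairs from $\PE$ to $G$ changes none of the outcomes so far. Hence, it also leaves the next stage of tests unchanged.

A family of subsets of $N$ items is \emph{$d$-disjunct} if, for every item $u$ and every set $Z$ of at most $d$ other items, some member of the family contains $u$ and avoids $Z$. Let $\tau(d,N)$ be the minimum size of such a family, with $\tau(d,N)=0$ for $N\le0$. It is classical \cite{Dya82,Fur96,Du00} that $\tau(d,N)=O(d^2\log N)$ for $d\ge1$ and $N\ge2$, and that for an absolute constant $c_0>0$,
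\begin{align}
\tau(d,N)&\ge\min\Big\{N,\binom{d+2}2\Big\},\label{eq:disj1}\\
\tau(d,N)&\ge c_0\frac{d^2\log N}{\log d}\qquad\text{if }d\ge2\text{ and }N\ge d^2.\label{eq:disj2}
\end{align}

\subsection{One Bernoulli Design for All Graphs}\label{sec:bern}

In a Bernoulli test, each node is included independently with probability $p$. The analysis in \cite{Li19} uses the fact that, in a graph with $k$ edges and maximum degree $d$, a given edge is the only one covered with probability at least $p^2(1-2dp-kp^2)$. We apply this estimate to the union of $G$ with a hypothetical set of $k$ false positives. The resulting failure probability is small enough for a union bound over all graphs, which gives the following lemma, proved in Appendix \ref{app:bern}.

\begin{lemma}\label{lem:bern}
For every integer $D\ge\sqrt k$, there is a family of $\lceil1000D^2\log n\rceil$ tests with the following property: For every graph with at most $k$ edges, every set of pairs $M\subseteq\PE$ with maximum degree at most $D$ satisfies $|M|\le4k$.
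\end{lemma}

After performing these tests, we greedily select a \emph{maximal} such set $M$. We call a node a \emph{hub} if its degree in $M$ equals $D$, and we let $H$ be the set of hubs. By maximality, every pair in $\PE\setminus M$ contains a hub. Therefore,
\begin{equation}
|M|\le4k,\qquad|H|\le8k/D,\qquad\text{every edge inside }V\setminus H\text{ lies in }M.\label{eq:hubs}
\end{equation}
If $D>8k$, there are no hubs, and we recover the two-stage $O(k^2\log n)$ bound of \cite{Aba19}. With more stages, it pays to take a smaller $D$ and handle the hubs afterwards.

\section{Algorithm-Independent Converse Bound}\label{sec:conv}

We first show that hubs cannot be avoided by any choice of tests, and that they are slow to eliminate.

\begin{theorem}\label{thm:conv}
Under the setup of Section \ref{sec:setup}, for all $n$, $k$, and $s\ge2$,
\begin{equation}
t_s^*\ge k\Lambda_s/256.\label{eq:conv1}
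\end{equation}
Moreover, if $\eta\in(0,1)$, $k\ge2$, and $k^{1+1/(2s-3)}\le n^{1-\eta}$, then
\begin{equation}
t_s^*=\begin{cases}\Omega\big(k^{1+\frac1{2s-3}}\log n\big)&s\ge3\\[1mm]\Omega\big(k^2\log n/(\log k)^{2/3}\big)&s=2,\end{cases}\label{eq:conv2}
\end{equation}
where the implied constants depend only on $s$ and $\eta$.
\end{theorem}
\begin{proof}
Suppose that the algorithm uses $\lambda k$ tests. A node can be masked in the first stage by giving it about $\sqrt{\lambda k}$ neighbors, so an adversary can afford to mask about $\sqrt{k/\lambda}$ nodes. It can also afford to join these nodes in a clique, after which no useful test contains two of them. Each further stage then reduces the number of masked nodes by a factor of only $O(\lambda)$, and any that reach the last stage require a disjunct design each. The details are given in Appendix \ref{app:conv}.
\end{proof}

Masking also underlies the converse for Bernoulli designs in \cite{Li19}, and hiding edges at a rarely tested node goes back to the lower bounds in \cite{Aba19}. The clique is what allows the argument to continue over many stages.

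\section{Algorithmic Upper Bounds}\label{sec:algs}

\subsection{Hub Probing Algorithm}\label{sec:probe}

By \eqref{eq:hubs}, the main task after the first stage is to find the neighbors of each hub in $V\setminus H$. This is a group testing problem, except that an edge among the items can spoil a test. The next lemma, proved in Appendix \ref{app:probe}, adapts the list-decoding designs of group testing \cite{DeB05,Ind10} so that they avoid such edges.

\begin{lemma}\label{lem:probe}
Let $v\in V$ and $U\subseteq V\setminus\{v\}$, and suppose that all edges inside $U$ lie in a known set $M$ of at most $4k$ pairs. For any integers $d\ge\sqrt k$ and $w\ge1$, there is a one-stage procedure $\Probe(v,U,d,w)$ that uses at most $48dw$ tests and returns a set $U'\subseteq U$ containing all neighbors of $v$ in $U$. If $\deg(v)\le d$, then
\begin{equation}
|U'|\le\max\{16d,\ 2^{-w}|U|\}.\label{eq:probe}
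\end{equation}
\end{lemma}

A probe thus either shortens the list of candidates or certifies that $\deg(v)>d$. Algorithm \ref{alg:hub} keeps a degree guess $g_v$ for each hub, and raises it only after such a certificate. The tests spent on a hub can then be charged to its edges. The parameter $\kappa$ is needed only in Section \ref{sec:stages}; for now we take $\kappa=1$, in which case the two probes are identical.

\begin{algorithm}[!t]
\caption{Hub Probing}\label{alg:hub}
\begin{algorithmic}[1]
\Require Number of stages $s\ge2$, integers $\lambda\ge2$ and $1\le\kappa\le w$, where $w=\lceil\log_2n\rceil$
\State \textbf{Stage 1:} Perform the tests of Lemma \ref{lem:bern} with $D=\lceil\sqrt{k\lambda}\rceil$, and form $M$ and $H$ satisfying \eqref{eq:hubs}
\State Mark each $v\in H$ as active, with $U_v=V\setminus H$ and $g_v=D$
\For{\textbf{stages} $2,\dotsc,s-1$, and each active $v$ in parallel}
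\State $U\gets\Probe(v,U_v,\lambda g_v,w)\cap\Probe(v,U_v,\kappa\lambda g_v,\lceil w/\kappa\rceil)$
\If{$|U|\le16\kappa\lambda g_v$}
\State Mark $v$ as inactive
\ElsIf{$|U|>2^{-\lceil w/\kappa\rceil}|U_v|$}
\State $g_v\gets\kappa\lambda g_v$ \Comment{long step}
\Else
\State $g_v\gets\lambda g_v$ \Comment{short step}
\EndIf
\State $U_v\gets U$
\EndFor
\State \textbf{Stage $s$:} Individually test the pairs in $M$, the pairs inside $H$, and the pairs $\{v,u\}$ with $v\in H$, $u\in U_v$
\State \Return the pairs that test positive in stage $s$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:hub}
Under the setup of Section \ref{sec:setup}, Algorithm \ref{alg:hub} always returns $E$. It uses at most $O(\lambda k\log n)+nA$ tests, where $A$ is the number of hubs still active in stage $s$. With $\kappa=1$ and $\lambda=\lceil101\Lambda_s\rceil$, this gives
\begin{equation}
t_s^*=O(k\Lambda_s\log n)\label{eq:hub}
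\end{equation}
for all $n$, $k$, and $s\ge2$. The implied constants are absolute.
\end{theorem}
\begin{proof}
The guesses grow geometrically, and their sum over the hubs never exceeds $10k$. This bounds both the cost of the probes and the number of hubs that stay active. See Appendix \ref{app:hub} for details.
\end{proof}

For fixed $s\ge3$ and $\theta<\theta_s$, this matches \eqref{eq:conv2}.

\subsection{Removing the Logarithm in the Dense Regime}

For $\theta\ge\theta_s$, the bounds \eqref{eq:conv1} and \eqref{eq:hub} differ by a factor of $\log n$. Here it is the converse that is tight.

\begin{theorem}\label{thm:dense}
Under the setup of Section \ref{sec:setup} with fixed $s\ge2$ and $k=\Theta(n^{2\theta})$ for some $\theta\in[\theta_s,1)$,
\begin{equation}
t_s^*=O\big(k(n^2/k)^{\frac1{2s-1}}\big).
\end{equation}
\end{theorem}
\begin{proof}
A Bernoulli design needs a logarithmic factor merely to cover every pair. In the first stage, we instead use a constant number of randomly labeled projective planes, each of which covers every pair exactly once. We bound the total number of possible edges at the exceptional nodes, and reduce it in the later stages by splitting them into blocks. The details are given in Appendix \ref{app:dense}.
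\end{proof}

\section{Stages Needed for an Order-Optimal Number of Tests}\label{sec:stages}

Theorem \ref{thm:hub} gives $O(k\log n)$ tests in $O(\log n)$ stages. The second probe in Algorithm \ref{alg:hub} reduces the number of stages to the minimum possible.

\begin{theorem}\label{thm:stages}
Under the setup of Section \ref{sec:setup} with $k=\Theta(n^{2\theta})$ for some $\theta\in(0,1)$, define
\begin{equation}
s^*=\min\{\theta,1-\theta\}\cdot\frac{\log n}{\log\log n}.
\end{equation}
There is a deterministic algorithm with $O(k\log n)$ tests and at most $s^*(1+o(1))$ stages. Every deterministic algorithm with $O(k\log n)$ tests needs at least $s^*(1-o(1))$ stages.
\end{theorem}

\subsection{Proof Step 1 -- Achievability}

Run Algorithm \ref{alg:hub} with $\lambda=2$ and $\kappa=\lfloor\log n/(\log\log n)^2\rfloor$, and fix a hub $v$. A short step shrinks $U_v$ by a factor of at least $n^{1/\kappa}$ and leaves $|U_v|>1$, so there are fewer than $\kappa$ short steps. A long step multiplies $g_v$ by more than $\kappa$. Initially $g_v\ge\sqrt k$, and by Appendix \ref{app:hub}, we have $g_v<\deg(v)\le\min\{k,n\}$ after every step. The number of long steps is therefore at most
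\begin{equation}
\frac{\log(\min\{k,n\}/\sqrt k)}{\log\kappa}=s^*(1+o(1)).
\end{equation}
Since $\kappa=o(s^*)$, there is a choice $s=s^*(1+o(1))$ for which every hub becomes inactive before stage $s$. Theorem \ref{thm:hub} with $A=0$ then bounds the number of tests by $O(k\log n)$.

\subsection{Proof Step 2 -- Converse}

We may assume $s\ge2$, since a stage can be empty. The constant in \eqref{eq:conv1} does not depend on $s$, so $t_s^*=O(k\log n)$ implies $\log\Lambda_s\le\log\log n+O(1)$. On the other hand, \eqref{eq:Lambda} gives
\begin{equation}
2s\log\Lambda_s\ge\min\{\log k,\log(n^2/k)\}=2\min\{\theta,1-\theta\}\log n-O(1).
\end{equation}
Together, these yield $s\ge s^*(1-o(1))$.

\section{Conclusion}

We have determined the order of the optimal number of tests for deterministic graph learning in any fixed number $s\ge3$ of stages, along with the number of stages needed for $O(k\log n)$ tests. With a constant number of stages, determinism costs a polynomial factor for general graphs, but only a constant factor for graphs of small degree.

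Two questions are left open. For $s=2$ and $\theta<\frac14$, our bounds differ by a factor of $(\log k)^{2/3}$, which is inherited from the gap in the known bounds for disjunct designs. In addition, our test designs are obtained by the probabilistic method, and we do not know how to construct them explicitly.

\appendices

\section{Proof of Lemma \ref{lem:bern} (One Design for All Graphs)}\label{app:bern}

Call $(G,F)$ \emph{admissible} if $G=(V,E)$ has at most $k$ edges, $F$ is a set of exactly $k$ non-edges of $G$ with maximum degree at most $D$, and every endpoint of a pair in $F$ has degree at most $D$ in $G$. There are at most $n^{4k}$ admissible choices.

Fix one of them, and draw a Bernoulli test with $p=\frac1{10D}$. A pair $\{i,j\}\in F$ shares a node with at most $4D$ other pairs of $E\cup F$, and is disjoint from at most $2k$ of them. Hence, it is the only covered pair of $E\cup F$ with probability at least
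\begin{equation}
p^2(1-4Dp-2kp^2)\ge p^2/2,
\end{equation}
where we used $k\le D^2$. These $k$ events are disjoint. Thus, with probability at least $\frac k{200D^2}$, the test is negative and covers a pair of $F$. After $\lceil1000D^2\log n\rceil$ independent tests, we have $\PP[F\subseteq\PE]\le n^{-5k}$. By the union bound, there is a family of tests such that $F\not\subseteq\PE$ for every admissible $(G,F)$.

Now take any $G$, and any $M\subseteq\PE$ with maximum degree at most $D$. At most $k$ pairs of $M$ are edges. At most $2k/D$ nodes have degree above $D$ in $G$, and at most $2k$ pairs of $M$ contain such a node. Fewer than $k$ pairs remain, since any $k$ of them would form an admissible $F\subseteq\PE$. Hence $|M|\le4k$.

\section{Proof of Theorem \ref{thm:conv} (Converse Bound)}\label{app:conv}

\subsection{Masking a Single Node}

The following lemma lets the adversary neutralize $y$ tests per edge, at the price of shrinking the set of possible neighbors.

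\begin{lemma}\label{lem:mask}
Let $U$ be a non-empty finite set, let $Q_1,\dotsc,Q_m$ be sets, and let $y\ge1$ be an integer. There exist $Z,U'\subseteq U$ with $|Z|\le\lceil m/y\rceil$ and $|U'|\ge4^{1-y}|U|$, such that every $Q_i$ that meets $U'$ also meets $Z$.
\end{lemma}
\begin{proof}
If $y=1$ or $m=0$, take $U'=U$, and form $Z$ by choosing an element from each non-empty $Q_i\cap U$. Otherwise, let $c=\lceil m/y\rceil$, and classify the tuples in $U^c$ by which of the sets $Q_i$ they meet. Some class has at least $2^{-m}|U|^c$ tuples. Let $Z$ be the set of entries of one tuple in this class, and let $U'$ be the set of entries of all tuples in it. Every $Q_i$ that meets $U'$ then meets $Z$. Moreover, $|U'|^c\ge2^{-m}|U|^c$, so $|U'|\ge2^{-y}|U|\ge4^{1-y}|U|$.
\end{proof}

\subsection{The Adversary}

\begin{lemma}\label{lem:adv}
Let $s\ge2$ and $y,h\ge1$ be integers, and let $\lambda\ge1$ satisfy $h(256\lambda)^{s-3/2}\le\sqrt k$. Set $N=\lceil\frac n2\cdot4^{-(y-1)(s-1)}\rceil$. If $t_s^*\le\lambda yk$, then there are non-negative integers $\delta_1,\dotsc,\delta_h$ with sum at most $k/2$ such that
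\begin{equation}
t_s^*\ge\sum_{i=1}^h\tau\big(\lfloor k/2\rfloor-1,\ N-\delta_i\big).\label{eq:adv}
\end{equation}
\end{lemma}
\begin{proof}
Fix an optimal algorithm. Let $t=\lambda yk$, $R=\lceil8\lambda\rceil$, and $h_j=hR^{s-1-j}$ for $1\le j\le s-1$. Since $R\le256\lambda$ and $k\le n^2$,
\begin{equation}
h_1\le\tfrac1{16}\sqrt{k/\lambda}\le n/2.\label{eq:h1}
\end{equation}
We construct graphs $G_1\subseteq\dotsb\subseteq G_{s-1}$, node sets $H_1\supseteq\dotsb\supseteq H_{s-1}$ with $|H_j|=h_j$, and sets $U_v^{(j)}\subseteq V\setminus H_1$ for $v\in H_j$, with the following properties:
\begin{enumerate}
\item[(a)] $G_j$ has at most $k/2$ edges, and $H_1$ is a clique in $G_j$.
\item[(b)] $|U_v^{(j)}|\ge\frac n2\cdot4^{-(y-1)j}$ for all $v\in H_j$.
\item[(c)] When the algorithm is run on $G_j$, every pair $\{v,u\}$ with $v\in H_j$ and $u\in U_v^{(j)}$ lies in $\PE$ after stage $j$.
\end{enumerate}

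\textbf{First stage.} The $t_1\le t$ tests of this stage do not depend on the graph. Let $a=\lceil\sqrt{k\lambda}\rceil$. For each node $v$, let $A_v$ consist of $a$ independent uniform samples from $V\setminus\{v\}$, and let $m_v$ count the tests of size at least two that contain $v$ and avoid $A_v$. For a test with $|Q|\ge2$, put $x=\frac{|Q|-1}{n-1}$. Its contribution to $\EE[\sum_vm_v]$ is
\begin{equation}
|Q|(1-x)^a\le2nxe^{-ax}\le n/a.
\end{equation}
We can therefore fix the sets $A_v$ so that $\sum_vm_v\le nt/a$. Let $H_1$ consist of the $h_1$ nodes with the smallest $m_v$, so that
\begin{equation}
\sum_{v\in H_1}m_v\le h_1t/a\le h_1y\sqrt{k\lambda}.
\end{equation}
For each $v\in H_1$, apply Lemma \ref{lem:mask} to $U=V\setminus H_1$ and the $m_v$ tests just counted, obtaining $Z_v$ and $U_v^{(1)}$. Let $G_1$ consist of the clique on $H_1$ and the edges from each $v\in H_1$ to $A_v\cup Z_v$.

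Property (b) holds by \eqref{eq:h1}. A test that contains $v\in H_1$ and a node of $U_v^{(1)}$ meets $A_v$ or $Z_v$, so it is positive, which gives (c). By \eqref{eq:h1}, the number of edges in $G_1$ is at most
\begin{equation}
\frac{h_1^2}2+2h_1(\sqrt{k\lambda}+1)\le\frac k{512}+\frac k8+2h_1.\label{eq:G1}
\end{equation}
Since $h_1\le k/16$, this gives (a).

\textbf{Intermediate stages.} Let $2\le j\le s-1$, and consider the $t_j$ tests performed in stage $j$ when the graph is $G_{j-1}$. For $v\in H_{j-1}$, now let $m_v$ count those with $Q\cap H_1=\{v\}$. Let $H_j$ consist of the $h_j$ nodes of $H_{j-1}$ with the smallest $m_v$, so that $\sum_{v\in H_j}m_v\le t_j/R$. For each $v\in H_j$, apply Lemma \ref{lem:mask} to $U_v^{(j-1)}$ and these $m_v$ tests, obtaining $Z_v$ and $U_v^{(j)}$. Form $G_j$ from $G_{j-1}$ by joining each $v\in H_j$ to $Z_v$.

Property (b) is immediate. The added edges lie in $\PE$ after stage $j-1$, so the runs on $G_{j-1}$ and $G_j$ have the same outcomes before stage $j$ and the same tests in stage $j$. A stage-$j$ test that contains $v\in H_j$ and a node of $U_v^{(j)}$ either contains a second node of the clique $H_1$, or meets $Z_v$. In both cases it is positive. Since $U_v^{(j)}\subseteq U_v^{(j-1)}$, property (c) follows.

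The graph $G_{j-1}$ is a valid input, and the first $j$ stages of its run have $t_1,\dotsc,t_j$ tests. Hence $t_1+\dotsb+t_j\le t$, and the number of edges added to $G_1$ so far is at most
\begin{equation}
\sum_{i=2}^j\Big(\frac{t_i}{Ry}+h_i\Big)\le\frac k8+h_1.
\end{equation}
Combining this with \eqref{eq:G1}, we find that $G_j$ has at most $(\frac1{512}+\frac14+\frac3{16})k<\frac k2$ edges, which gives (a).

\textbf{Last stage.} Let $G=G_{s-1}$ and $v\in H_{s-1}$. Let $\delta_v$ be the number of neighbors of $v$ outside $H_1$, and let $W_v$ be the set of non-neighbors of $v$ in $U_v^{(s-1)}$. Then $|W_v|\ge N-\delta_v$, and $\sum_v\delta_v\le k/2$.

Take any $u\in W_v$ and $Z\subseteq W_v\setminus\{u\}$ with $|Z|\le\lfloor k/2\rfloor-1$. Form $G'$ from $G$ by joining $v$ to $Z$, and form $G''$ from $G'$ by adding $\{v,u\}$. These are distinct graphs with at most $k$ edges. By (c), both give the same outcomes as $G$ in the first $s-1$ stages. Some last-stage test of the run on $G$ must therefore be negative for $G'$ and positive for $G''$. That test contains $v$ and $u$, avoids $Z$, and contains no other node of $H_1$.

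Thus, the last-stage tests with $Q\cap H_1=\{v\}$ form an $(\lfloor k/2\rfloor-1)$-disjunct family on $W_v$. No test is counted for two different nodes $v$, and \eqref{eq:adv} follows.
\end{proof}

\subsection{Choosing the Parameters}

\textbf{Proof of \eqref{eq:conv1}.} If $\Lambda_s<256$, the claim follows from \eqref{eq:count}. Otherwise, $k\ge\Lambda_s\ge256$. Let $x=\sqrt k\,\Lambda_s^{-(s-3/2)}$. The two terms of \eqref{eq:Lambda} give $x\ge1$ and $xn\ge k\Lambda_s$, respectively. Suppose that $t_s^*\le k\Lambda_s/256$, and apply Lemma \ref{lem:adv} with $y=1$, $\lambda=\Lambda_s/256$, and $h=\lfloor x\rfloor\ge x/2$. Since $\binom{\lfloor k/2\rfloor+1}2\ge k^2/9$, we obtain from \eqref{eq:disj1} that
\begin{equation}
t_s^*\ge h\min\Big\{\frac n2,\frac{k^2}9\Big\}-\frac k2\ge\frac{k\Lambda_s}9-\frac k2>\frac{k\Lambda_s}{256},
\end{equation}
which is a contradiction.

\textbf{Proof of \eqref{eq:conv2}.} By \eqref{eq:count}, we may assume that $k$, and hence $n$, exceeds any given constant depending on $s$ and $\eta$. Take $y=\lceil\frac\eta{4s}\log_2n\rceil$. Then $N\ge\frac12n^{1-\eta/2}$, and since $k\le n^{1-\eta}$, each $N-\delta_i$ is at least $\frac14n^{1-\eta/2}$. For any valid $h$ and $\lambda$, Lemma \ref{lem:adv} and \eqref{eq:disj1}--\eqref{eq:disj2} give
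\begin{equation}
t_s^*=\Omega\Big(\min\Big\{\lambda k\log n,\ n^{1-\eta/2},\ \frac{hk^2\log n}{\log k}\Big\}\Big).
\end{equation}
The middle term is at least $k^{1+1/(2s-3)}n^{\eta/2}$, which exceeds the claimed bound. For $s\ge3$, choose $h=1$ and $256\lambda=k^{1/(2s-3)}$, and note that $k^2/\log k=\Omega(k^{4/3})$. For $s=2$, choose $h=\lfloor(\log k)^{1/3}\rfloor$ and $256\lambda=k/h^2$. Both choices satisfy $h(256\lambda)^{s-3/2}=\sqrt k$, and they yield \eqref{eq:conv2}.

\section{Proof of Lemma \ref{lem:probe} (Probing a Hub)}\label{app:probe}

Let $N=|U|$ and $q=16d$, and write $[N]=\{1,\dotsc,N\}$. If $N\le q$, we return $U$ without testing, so assume that $N>q$.

\textbf{Hash functions.} Draw independent uniformly random functions $f_1,\dotsc,f_w:[N]\to[q]$, and let $\ell=\lfloor\max\{q,2^{-w}N\}\rfloor+1$. Fix sets $P_1,\dotsc,P_w\subseteq[q]$ of size at most $d$. The probability that at least $\ell$ items $u$ satisfy $f_i(u)\in P_i$ for all $i$ is at most
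\begin{equation}
\binom N\ell16^{-w\ell}\le(e\cdot8^{-w})^\ell\le2^{-w\ell}.
\end{equation}
There are at most $2^{qw}$ choices of the sets, and $\ell>q$. We can therefore fix functions such that, for every choice, there are fewer than $\ell$ such items.

\textbf{Avoiding the pairs in $M$.} For each $i$, split the sets $f_i^{-1}(1),\dotsc,f_i^{-1}(q)$ into blocks of size at most $b=\lceil N/q\rceil$. This gives a partition of $[N]$ into at most $q+N/b\le2q$ blocks. Identify $U$ with $[N]$ through a uniformly random bijection. In each partition, a given pair of nodes of $U$ lies within one block with probability at most $\frac{b-1}{N-1}\le\frac1q$. Hence, for some bijection, pairs of $M$ lie within a block at most $4kw/q\le qw$ times in total. We remove each such occurrence by moving one of its two nodes to a block of its own. The $w$ partitions now have at most $3qw=48dw$ blocks in total, and no block contains an edge.

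\textbf{Tests and output.} We test $B\cup\{v\}$ for every block $B$. This test is positive exactly when $B$ contains a neighbor of $v$. We return the set $U'$ of nodes whose $w$ blocks are all positive, which includes every neighbor of $v$ in $U$. Let $P_i$ be the image of these neighbors under $f_i$. Every $u\in U'$ satisfies $f_i(u)\in P_i$ for all $i$. If $\deg(v)\le d$, then $|P_i|\le d$, and so $|U'|<\ell$, which is \eqref{eq:probe}.

\section{Proof of Theorem \ref{thm:hub} (Hub Probing Upper Bound)}\label{app:hub}

\textbf{Correctness.} By \eqref{eq:hubs} and $g_v\ge\sqrt k$, Lemma \ref{lem:probe} applies to every probe. Hence $U_v$ always contains the neighbors of $v$ in $V\setminus H$. All other edges lie inside $H$ or in $M$, so every edge is tested individually in stage $s$.

\textbf{The guesses.} Suppose that $v$ takes a step, and let $g_v$ denote its guess beforehand. Then $|U|>16\kappa\lambda g_v\ge\max\{16\lambda g_v,2^{-w}|U_v|\}$, since $|U_v|\le2^w$. The output of the first probe contains $U$, so it violates \eqref{eq:probe}, and thus $\deg(v)>\lambda g_v$. In a long step, the output of the second probe also violates \eqref{eq:probe}, and thus $\deg(v)>\kappa\lambda g_v$. After either kind of step, the new guess is therefore less than $\deg(v)$. By \eqref{eq:hubs}, at all times
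\begin{equation}
\sum_{v\in H}g_v\le\sum_{v\in H}\big(D+\deg(v)\big)\le10k.\label{eq:guess}
\end{equation}

\textbf{Number of tests.} The first stage uses $O(\lambda k\log n)$ tests. Since $\kappa\lceil w/\kappa\rceil\le2w$, the two probes of $v$ in one stage use at most $144\lambda wg_v$ tests. The guess at least doubles from one stage to the next, so by \eqref{eq:guess}, all probes together use at most $2880\lambda wk$ tests. In the last stage, $M$ contributes at most $4k$ tests, and the pairs inside $H$ contribute at most $\frac12(8k/D)^2\le16k$. An inactive hub contributes at most $16\lambda wg_v$ tests, and an active hub at most $n$. Using \eqref{eq:guess} again, the total is $O(\lambda k\log n)+nA$.

\textbf{Active hubs.} Let $\kappa=1$ and $\lambda=\lceil101\Lambda_s\rceil\le102\Lambda_s$. A hub that is active in stage $s$ has $g_v=\lambda^{s-2}D\ge\lambda^{s-3/2}\sqrt k$, so \eqref{eq:guess} gives
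\begin{equation}
A\le10\sqrt k\,\lambda^{-(s-3/2)}.
\end{equation}
If $\Lambda_s=k^{1/(2s-3)}$, then $\lambda^{2s-3}>100k$, and hence $A=0$. Otherwise, $\lambda^{s-1/2}\ge n/\sqrt k$, and hence $nA\le10\lambda k$. This proves \eqref{eq:hub}.

\section{Proof of Theorem \ref{thm:dense} (Dense Regime Upper Bound)}\label{app:dense}

Throughout this appendix, $n$ is large, and the implied constants may depend on $s$, $\theta$, and the constants in $k=\Theta(n^{2\theta})$. Let $\lambda=(n^2/k)^{1/(2s-1)}$, which grows as a positive power of $n$. We have $k\lambda=o(n^2)$, and $\theta\ge\theta_s$ gives $k\lambda=\Omega(n)$. We can therefore choose a prime $q$ with
\begin{equation}
\max\{n,k\lambda\}\le q^2=O(k\lambda),\qquad q+2\le n.
\end{equation}
Fix a constant integer $L\ge2$ with $\lambda^{-L/4}\le n^{-2}$, and let $a_0=q\lambda^{-1/4}$.

\subsection{First Stage}

Take $L$ copies of the projective plane of order $q$, and map $V$ injectively to the points of each copy. For each line of each copy, test the nodes on that line. This takes $O(k\lambda)$ tests. Two nodes lie on exactly one common line in each copy, so each copy has at most $k$ positive lines. Let $a_i(v)$ be the number of positive lines through $v$ in copy $i$, and let $a(v)=\max_ia_i(v)$.

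We claim that the injections can be chosen so that, for every graph and every node $v$, the degree of $v$ in $\PE$ satisfies
\begin{align}
\deg_{\PE}(v)&\le2La(v)\qquad\text{if }a(v)\le a_0,\label{eq:light}\\
\deg_{\PE}(v)&\le6n\big(a(v)/q\big)^2+3Lq.\label{eq:heavy}
\end{align}
To see this, draw the injections independently and uniformly. Fix $v$, condition on its $L$ images, and fix an integer $1\le a\le q+1$. Select at most $a$ lines through $v$ in each copy, and let $X$ count the other nodes that lie on a selected line in every copy. The selected lines of one copy contain at most a fraction $\frac a{q+1}$ of the remaining points, so
\begin{equation}
\PP[X\ge\ell]\le\binom n\ell\Big(\frac a{q+1}\Big)^{L\ell}.\label{eq:X}
\end{equation}
We use this in two ways:
\begin{itemize}
\item If $a\le a_0$, the right-hand side is at most $n^{-\ell}$, and there are at most $(q+2)^{aL}\le n^{aL}$ selections. With $\ell=aL+3$, a union bound over $v$, $a$, and the selections gives failure probability at most $1/n$. Outside this event, $X\le aL+2\le2La$.
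\item For any $a$, take $\ell=\lceil6n(a/q)^2+3Lq\rceil$. The right-hand side of \eqref{eq:X} is at most $(en(a/q)^2/\ell)^\ell\le2^{-\ell}$, and there are at most $2^{(q+1)L}$ selections. The union bound gives failure probability at most $n^22^{-Lq}=o(1)$.
\end{itemize}
Fix injections for which neither failure occurs. Selecting the positive lines through $v$ gives $X=\deg_{\PE}(v)$, which proves the claim when $a(v)\ge1$. If $a(v)=0$, then $\deg_{\PE}(v)=0$.

\subsection{Counting the Possible Edges}

Consider one copy, with $m\le k$ positive lines. Let $\alpha(x)$ be the number of them through a point $x$, and let $\bar\alpha=\frac{m(q+1)}{q^2+q+1}\le\frac kq$ be its average. Any two lines meet in one point, so $\sum_x\alpha(x)^2=m^2+qm$, and hence
\begin{equation}
\sum_x\big(\alpha(x)-\bar\alpha\big)^2\le qk.\label{eq:var}
\end{equation}
We now define the hubs by $H=\{v:a(v)>a_0\}$. Since $\bar\alpha\le q/\lambda\le a_0/2$, summing \eqref{eq:var} over the copies gives $\sum_{v\in H}a(v)^2\le4Lqk$. In particular,
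\begin{equation}
|H|\le4Lk\sqrt\lambda/q=O(\sqrt k).\label{eq:Hdense}
\end{equation}
By \eqref{eq:heavy} and $n=\sqrt k\,\lambda^{s-1/2}$, the number of possible edges containing a hub is
\begin{equation}
O\big(nk/q+q|H|\big)=O(k\lambda^{s-1}).\label{eq:mass}
\end{equation}

\subsection{Remaining Stages}

\textbf{The case $s=2$.} Here $nk=(k\lambda)^{3/2}\le q^3$. By \eqref{eq:var} and the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{v\in V}a_i(v)\le nk/q+\sqrt{nqk}\le2q^2
\end{equation}
for each $i$. With \eqref{eq:light} and \eqref{eq:mass}, this gives $|\PE|=O(k\lambda)$. The second stage tests these pairs individually.

\textbf{The case $s\ge3$.} By \eqref{eq:light}, the possible edges inside $V\setminus H$ have maximum degree at most $D=\lceil2La_0\rceil\ge\sqrt k$. In the second stage, we perform the tests of Lemma \ref{lem:bern} with this $D$ and with the hubs deleted from each test. This amounts to applying the lemma to the edges inside $V\setminus H$. It takes $O(k\sqrt\lambda\log n)=o(k\lambda)$ tests, and at most $4k$ pairs inside $V\setminus H$ survive both stages.

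It remains to treat the pairs with exactly one hub. Using only the first-stage outcomes, color $V\setminus H$ with $D+1$ colors so that no color class contains a possible edge. Suppose that $W>0$ pairs with exactly one hub are still possible at the start of one of the stages $2,\dotsc,s-1$, and let $b=\lceil W/(k\lambda)\rceil$. For each hub $v$ and each color, split the possible neighbors of $v$ with that color into as few blocks $B$ of size at most $b$ as possible, and test each $B\cup\{v\}$. By \eqref{eq:Hdense}, the number of tests is at most
\begin{equation}
W/b+|H|(D+1)=O(k\lambda).
\end{equation}
A positive test covers an edge from $v$ to $B$, and no such edge is covered twice. Hence at most $k$ of these tests are positive, and at most $kb\le W/\lambda+k$ pairs remain possible.

Starting from \eqref{eq:mass}, the $s-2$ intermediate stages leave $O(k\lambda)$ such pairs. The last stage tests them individually, together with the $O(k)$ pairs inside $H$ and the at most $4k$ surviving pairs inside $V\setminus H$. Every stage uses $O(k\lambda)$ tests, which completes the proof.

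\section{Results for Degree Bounded Graphs}\label{app:degree}

The graphs in our converse have nodes of very high degree. If such nodes are excluded, a constant number of stages suffices.

\begin{theorem}\label{thm:degree}
Suppose that $G$ is known to have at most $k$ edges and maximum degree at most $d\ge1$. Then $G$ can be learned deterministically with $O(d^2k\log n)$ tests in two stages. If $d=O(\sqrt k)$, it can be learned deterministically with $O(k\log n)$ tests in three stages.
\end{theorem}
\begin{proof}
For the first claim, perform the tests of Lemma \ref{lem:bern} with $D=\lceil\sqrt k\rceil$, and form $M$ and $H$ satisfying \eqref{eq:hubs}. Since $M$ has maximum degree at most $D$, we can partition $V\setminus H$ into $D+1$ classes that contain no pair of $M$, and hence no edge. For each hub $v$ and each class, take a $d$-disjunct family on the class, and test each of its members together with $v$. The neighbors of $v$ in the class are exactly the nodes that appear in none of the negative tests among these. There are $|H|(D+1)\le16k$ such families, each of size $O(d^2\log n)$. In the same stage, we individually test the $O(k)$ pairs that lie in $M$ or inside $H$.

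For the second claim, run Algorithm \ref{alg:hub} with $s=3$, $\kappa=1$, and $\lambda=\max\{2,\lceil d/\sqrt k\rceil\}$. By Appendix \ref{app:hub}, a hub that stayed active would have degree above $\lambda D\ge d$. Hence Theorem \ref{thm:hub} applies with $A=0$.
\end{proof}

Taking $d=1$ and $k=\lfloor n/2\rfloor$ shows that every matching can be learned with $O(n\log n)$ tests in two deterministic stages. The number of tests is order-optimal because there are $2^{\Omega(n\log n)}$ matchings, and the number of stages is optimal by the one-stage $\Omega(n^2)$ bound of \cite{Alo04}.

\end{document}
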